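\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\nnz}{\mathrm{nnz}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Tmat}{\mathcal{T}_{\mathrm{mat}}}
\newcommand{\Tk}{\mathcal{T}_{\otimes}}

\title{Nearly Optimal Dynamic Tensor Product Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
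We study the problem $\min_x\|(A_1\otimes\cdots\otimes A_q)x-b\|_2$ under updates $A_i\gets A_i+B$, where $A_i$ has $d_i$ columns and $d=d_1\cdots d_q$. We give a data structure with update time $\wt O(\nnz(B))$ that returns a $(1+\epsilon)$-approximate solution in time $\wt O(\sum_i d_i^\omega+\Tk/\epsilon)$. Here $\Tk=O(d\sum_i d_i)$ is the time to multiply one vector by a tensor product of $d_i\times d_i$ matrices. The guarantee holds against an adaptive adversary, with no assumption on rank or conditioning. The query time is $\wt O(d/\epsilon)$ when the $d_i$ are polylogarithmic, and $\wt O(d^{1+1/(4q)+o(1)}/\epsilon)$ for $q\ge2$ factors of equal width. The data structure of Reddy, Song and Zhang needs at least $d^2/\epsilon^2$ time per update and $d^\omega/\epsilon^2$ per query. Our result also improves the static bound of Fahrbach, Fu and Ghadiri, which is at least $d^{3/2}/\epsilon$. We prove matching lower bounds in several regimes. The main tool is a correlated sample of $d$ rows that has nearly the variance of independent leverage score sampling, and can be applied to a vector nearly as fast as a tensor product.
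\end{abstract}

\section{Introduction}

Least-squares problems with design matrix $A=A_1\otimes\cdots\otimes A_q$ appear in surface fitting, in spline smoothing, and in the core update of Tucker decomposition~\cite{dssw18,ffg22}. If $A_i\in\R^{n_i\times d_i}$, then $A$ has $n=\prod_i n_i$ rows and $d=\prod_i d_i$ columns. Sketching and sampling remove the dependence on $n$~\cite{djssw19}. But $d$ is also exponential in $q$, so the exponent of $d$ governs the running time.

Reddy, Song and Zhang~\cite{rsz22} introduced the dynamic problem, in which one factor changes at a time. They maintain a dense sketch of $A$ with at least $d/\epsilon^2$ rows. Each update rewrites the sketch, and each query solves an unstructured problem in $d$ variables. Against an adaptive adversary making $T$ queries, their update time grows by a factor $\sqrt{Td}$ and the answers acquire an additive error.

The fastest static algorithm that we know for general $q$ and $\epsilon$ is due to Fahrbach, Fu and Ghadiri~\cite{ffg22}. Its time is
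\begin{equation}\label{eq:ffg}
\wt O\Big(\sum_i\big(\nnz(A_i)+\epsilon^{-2}d_i^\omega\big)+\min_{S\subseteq[q]}\Tmat(d_S,\,d/\epsilon,\,d/d_S)\Big),\qquad d_S=\prod_{i\in S}d_i .
\end{equation}
They evaluate the last term as $d^{1.626}/\epsilon$ in the best case. No advance in matrix multiplication can bring it below $d^{3/2}/\epsilon$, because one operand is that large. On the other hand, an update consists of $\nnz(B)$ numbers, and about $d/\epsilon$ labels suffice to determine a good solution. This suggests a question.

\begin{center}
\emph{Can updates take time $\wt O(\nnz(B))$ and queries take time close to $d/\epsilon$,\\ even when the updates are chosen adaptively?}
\end{center}

We show that they can, up to the overhead of multiplying a vector by a tensor product. For constant $\epsilon$, that overhead is necessary. Table~\ref{tab:main} compares the bounds.

\begin{table}[ht]
\centering\small
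\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}
\hline
 & {\bf Adversary} & {\bf Update} & {\bf Query}\\ \hline
\cite{rsz22} & oblivious & $\nnz(B)+\epsilon^{-2}d^3$ & $\epsilon^{-2}d^{\omega+1}$\\ \hline
\cite{rsz22} & oblivious & $\epsilon^{-2}(\nnz(B)+d^2)$ & $\epsilon^{-2}d^{\omega}$\\ \hline
\cite{rsz22}, additive error & adaptive & $\sqrt{Td}\ \times$ either row above & $\sqrt d\ \times$ that row\\ \hline
\cite{ffg22}, rerun & oblivious & $\nnz(A_i)+\nnz(B)+\epsilon^{-2}d_i^\omega$ & at least $d^{3/2}/\epsilon$\\ \hline
Theorem~\ref{thm:main} & adaptive & $\nnz(B)$ & $\sum_i d_i^\omega+\Tk/\epsilon$\\ \hline
Theorem~\ref{thm:main} & strong & $d_i\,\nnz(B)$ & $(\sum_i d_i^3+\Tk)/\epsilon$\\ \hline
\end{tabular}
\caption{Times for constant failure probability, omitting logarithms and powers of $q$. For $q\ge2$ factors of equal width, $\sum_i d_i^\omega+\Tk=\wt O(d^{1+(\omega-2)/q})$.}
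\label{tab:main}
\end{table}

\paragraph{Technical Contributions.}
\begin{itemize}
\item We introduce \emph{grid mixing}, a way to sample $d$ rows of $A$ so that the sampled matrix can be applied with $O(q^3\Tk)$ operations (Theorem~\ref{thm:mix}).
\item We compute a preconditioner for a changing factor in time $\wt O(d_i^\omega)$, with $\wt O(1)$ work per changed entry, against an adaptive adversary (Theorems~\ref{thm:sampler} and~\ref{thm:basis}).
\item Together these give our main result (Theorem~\ref{thm:main}). As a static algorithm it takes time $\wt O(\sum_i(\nnz(A_i)+d_i^\omega)+\Tk/\epsilon)$. For fixed $q$ we sharpen the last term (Theorem~\ref{thm:fixedq}).
\item We show that the static bounds are optimal up to subpolynomial factors in three regimes: $d_i=d^{o(1)}$ with any $\epsilon$; constant $\epsilon$ with any widths $d_i\le\sqrt d$; and a fixed number $q\ge3$ of equal widths with $\epsilon\le1/d$ (Proposition~\ref{prop:lower}).
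\item We obtain the same update time and robustness for spline regression and low rank approximation (Corollaries~\ref{cor:spline} and~\ref{cor:lra}).
\end{itemize}
The speedup has a cost in space. We need read access to $b$, whereas \cite{rsz22} keep only a sketch of it.

\paragraph{Roadmap.}
Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:prelim} defines the problem. Section~\ref{sec:overview} explains the ideas. Section~\ref{sec:ds} presents the components of the data structure, and Section~\ref{sec:apps} combines them. Section~\ref{sec:conclusion} lists what remains open. All proofs are in the appendix.

\section{Related Work}\label{sec:related}

\paragraph{Tensor/Kronecker Product Problems.}
Diao, Jayaram, Song, Sun and Woodruff~\cite{djssw19} sample rows independently, using the fact that leverage scores multiply under tensor products. One can instead sample each factor and keep the whole grid. This preserves the tensor structure but reads about $d\epsilon^{-q}$ labels; see the discussion in~\cite{ffg22}. Using a tensor product preconditioner inside an iterative method is the approach of~\cite{ffg22}. Reducing the dimension along a binary tree over the factors comes from~\cite{akk20} and underlies~\cite{rsz22}. Theorem~\ref{thm:fixedq} uses the sparse grid construction of Smolyak~\cite{s63}, in the form of multi-index Monte Carlo~\cite{hnt16}.

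\paragraph{Dynamic Least-squares Regression.}
Jiang, Peng and Weinstein~\cite{jpw23} study row updates, and derive lower bounds from the online matrix-vector (OMv) conjecture. Cherapanamjeri et al.~\cite{csw23} maintain the optimal cost under adaptive label updates. Feng et al.~\cite{ffl25} maintain the solution under adaptive entry updates. They use space sublinear in $n$, and their update times grow polynomially with $T$ and $d$. The case $q=1$ of our result uses linear space and has polylogarithmic update time.

\paragraph{Sketching and Sampling.}
Our row sampler is a variant of known ones. Exact verification and rejection sampling are used to hide sketches from an adversary in interior point methods~\cite{blss20,bll21}. Sampling rows of $MY$, for a matrix $Y$ supplied after the updates, appears in~\cite{mrwz20}. The tree of Gram matrices in Theorem~\ref{thm:sampler}(b) is that of~\cite{bmm23}. Our preconditioner combines iterative row sampling~\cite{lmp13,klm14} with volume sampling~\cite{ab13}, implemented by block elimination~\cite{p20}. Our outer iteration is preconditioned stochastic gradient descent with importance sampling~\cite{ycrm16}, with the independent samples replaced by correlated ones.

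\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices. We write $M_j$ for row $j$ of $M$, and $M_J$ for the rows in a list $J$, which may have repetitions. For a factor we write $A_{i,J}$. If $V$ has full column rank, $\kappa(V)$ is the ratio of the extreme eigenvalues of $V^\top V$. The relation $X=e^{\pm\gamma}X'$ means $e^{-\gamma}X'\preceq X\preceq e^{\gamma}X'$, for numbers or positive semidefinite matrices. The notation $\wt O$ hides polynomials in $q$ and $\log(ndT/(\epsilon\delta))$. If every $d_i\ge2$, then $q\le\log_2d$.

We count exact real operations, including square roots and draws of uniform, Gaussian and exponential variables. The time to multiply an $a\times b$ matrix by a $b\times c$ matrix is $\Tmat(a,b,c)$. We let $\omega>2$ be any constant with $\Tmat(k,k,k)=O(k^\omega)$. Every $\omega>9/4$ is admissible~\cite{oai26}. Inversion, Cholesky factorization and solving a consistent system also take time $O(k^\omega)$. Define
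\[
\Tk:=\sum_{i=1}^q\Tmat(d_i,d_i,d/d_i).
\]
Then $\Tk=O(d\sum_id_i)$, and $\Tk=O(d\sum_id_i^{\omega-2})$ if every $d_i\le\sqrt d$.

\subsection{Problem Formulation}
\begin{definition}
A data structure for dynamic tensor product regression can read any entry of $b\in\R^n$ in time $\wt O(1)$, and supports three procedures.
\begin{itemize}
\item \textsc{Initialize}$(A_1,\dots,A_q)$ receives the factors.
\item \textsc{Update}$(i,B)$ sets $A_i\gets A_i+B$.
\item \textsc{Query}$(\epsilon)$, for $\epsilon\in(0,1)$, returns $\wh x$ with $\|A\wh x-b\|\le(1+\epsilon)\opt$. Here $A=\bigotimes_iA_i$ is the current matrix and $\opt=\min_x\|Ax-b\|$.
\end{itemize}
Entries of $b$ may also change between queries.
\end{definition}
We use the two adversaries of~\cite{rsz22}. An \emph{adaptive} adversary chooses each operation after seeing all earlier answers. A \emph{strong} adversary also sees all random numbers drawn so far. Both are computationally unbounded, and make at most $T$ queries and any number of updates.

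\section{Technical Overview}\label{sec:overview}

Suppose first that each $A_i$ has orthonormal columns, so that the solution is $A^\top b$. An independent sample of $d$ rows, drawn by leverage scores, gives an unbiased estimate of $A^\top y$ with variance at most $\|y\|^2$. Stochastic gradient descent then needs $\wt O(1/\epsilon)$ such samples. The expensive step is multiplying by the sampled rows, since they have no common structure. A grid with sides $d_1,\dots,d_q$ also has $d$ rows and can be applied in time $\Tk$, but its variance can be exponential in $q$.

Grid mixing gets both advantages. Split the factors into two halves, and suppose that each half has a square sample with variance at most $2$. Their product has variance at most $(1+2)^2-1=8$. The average of eight independent products has variance at most $1$, but has eight times too many rows. At each position we therefore keep one of the eight candidates, chosen at random. This adds at most $1$ to the variance, so we again have a square sample with variance at most $2$. The cost grows by a factor $8$ per level, which is $O(q^3)$ over the whole tree.

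Two difficulties remain. The first is that the factors are not orthonormal, and maintaining $A_i^\top A_i$ costs $d_i$ per changed entry. A sketch is cheaper to maintain, but answers computed from it can reveal it to the adversary. We use sketches only to propose rows for rejection sampling. The accepted rows have a law that does not depend on the sketches, and we build the preconditioner from those rows alone.

The second is that gradient descent from the origin needs about $\log(\|b\|/\opt)$ steps, which is unbounded. We start instead by interpolating $b$ on one well-chosen grid. The initial error is then at most $\Gamma\cdot\opt$ with $\log\Gamma=\wt O(1)$. In particular, consistent systems are solved exactly.

\section{Dynamic Sampling Data Structure}\label{sec:ds}

The proofs for this section are in Appendix~\ref{app:ds}. The first two results concern one matrix $M\in\R^{N\times c}$, and in them $\wt O$ also hides logarithms of the displayed parameters. Throughout, $\gamma:=1/(30q)$.

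\paragraph{Sampling rows of one factor.}
An \emph{ideal sampler} for $M$ answers calls \textsc{Sample}$(Y,s)$, where $Y\in\R^{c\times k}$, using fresh randomness. If $Z:=\|MY\|_F^2$ is zero, it returns $\bot$. Otherwise it returns $s$ independent indices, each equal to $j$ with probability $\|M_jY\|^2/Z$. It also returns an independent number $\tau$, distributed as a sum of $s$ independent exponentials of rate $Z$. Only Lemma~\ref{lem:gram} uses $\tau$.

\begin{theorem}[Row sampler]\label{thm:sampler}
Let $M$ start at zero and undergo entry updates.
\begin{itemize}
\item[(a)] Given $Q\ge1$ and $\zeta\in(0,1/2)$, there is a sampler with time $\wt O(1)$ per entry update and $\wt O(\Tmat(s,c,k))$ per call. For any adaptive user who sees only the outputs and makes at most $Q$ calls, the interaction is within total variation distance $\zeta$ of the interaction with an ideal sampler.
\item[(b)] There is an ideal sampler with deterministic state, time $\wt O(c)$ per entry update, and time $\wt O(c^2(s+k))$ per call.
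\end{itemize}
\end{theorem}

\paragraph{Preconditioning one factor.}
The next procedure needs no bound on the entries or the condition number of $M$.

\begin{theorem}[Basis and interpolation rows]\label{thm:basis}
Given an ideal sampler for $M$, access to its rows, and $\zeta\in(0,1/2)$, a procedure \textsc{Basis} returns $R\in\R^{c\times r}$ and a list $J$ of $r$ row indices. With probability at least $1-\zeta$, we have $r=\mathrm{rank}(M)$, and if $r\ge1$, then $V=MR$ has full column rank, $V_J$ is invertible, and
\[
\kappa(V)\le e^\gamma,\qquad \|VV_J^{-1}\|\le\Lambda .
\]
Here $\Lambda=\mathrm{poly}(Ncq/\zeta)$ is known in advance. The procedure makes $\wt O(c)$ calls. It takes time $\wt O(c^\omega)$ with sampler (a), and $\wt O(c^3)$ with sampler (b).
\end{theorem}

\paragraph{Sampling rows of the product.}
Place the factors, in order, at the leaves of a binary tree of depth $\lceil\log_2q\rceil$. Leaf $i$ has a distribution $p_i$ on $[n_i]$ and an integer $r_i\ge1$. For a node $v$, let $r_v$ be the product of the $r_i$ below it. Algorithm~\ref{alg:mix} returns a list of $r_v$ index tuples.

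\begin{algorithm}[ht]
\caption{Grid mixing. All recursive calls and random choices are independent.}\label{alg:mix}
\begin{algorithmic}[1]
\Procedure{Mix}{$v$}
\If{$v$ is leaf $i$} \Return a list of $r_i$ independent draws from $p_i$
\EndIf
\For{$t=1\to8$}
\State $g^t\gets\textsc{Mix}(\text{left child})\times\textsc{Mix}(\text{right child})$ \Comment{Ordered lexicographically by position}
\EndFor
\For{$a=1\to r_v$}
\State Choose $t\in[8]$ uniformly, and set $\sigma_a\gets g^t_a$
\EndFor
\State \Return $\sigma$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Grid mixing]\label{thm:mix}
Let $V_i=A_iR_i$ have full column rank $r_i\ge1$, and let $P_i$ be the orthogonal projection onto its column space. Suppose that $p_i(j)>0$ and $(P_i)_{jj}\le\beta_ir_ip_i(j)$ for all $j$, where $\prod_i\beta_i\le8/7$. Let $V,P,p$ be the tensor products of the $V_i,P_i,p_i$, and let $r=\prod_ir_i$. For $\sigma=\textsc{Mix}(\mathrm{root})$, define
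\[
W_\sigma:=\frac1r\sum_{a=1}^r\frac{e_{\sigma_a}e_{\sigma_a}^\top}{p(\sigma_a)} .
\]
\begin{itemize}
\item[(i)] $\E W_\sigma=I$, and $\E\|P(W_\sigma-I)y\|^2\le2\|y\|^2$ for every $y\in\R^n$.
\item[(ii)] Generating $\sigma$ takes at most $8q^3r_i$ draws from each $p_i$, and $\wt O(d)$ further time. Given the sampled rows of the factors and the choices made in the recursion, $V_\sigma$ and $V_\sigma^\top$ can be applied to a vector with $O(q^3\Tk)$ operations.
\end{itemize}
\end{theorem}

\section{Faster Dynamic Tensor Product Algorithms with Grid Mixing}\label{sec:apps}

\subsection{Dynamic Tensor Product Regression}

The data structure consists of the factors, stored in search trees, and one sampler per factor. \textsc{Initialize} and \textsc{Update} pass each nonzero entry to the corresponding sampler. The rest of the work is done by Algorithm~\ref{alg:query}. There $\zeta:=\delta/(5qT)$, and $\Lambda_i$ is the bound of Theorem~\ref{thm:basis} for $A_i$. If a step is undefined, for example because a matrix is singular, the query returns $0$.

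\begin{algorithm}[ht]
\caption{Answering a regression query. Tensor products are never formed explicitly.}\label{alg:query}
\begin{algorithmic}[1]
\Procedure{Query}{$\epsilon$}
\For{$i=1\to q$}
\State Run \textsc{Basis} on $A_i$ to get $R_i\in\R^{d_i\times r_i}$ and $J_i$. If $r_i=0$, \Return $0$
\State Draw $\Omega_i\in\R^{r_i\times t_i}$ with independent $N(0,1/t_i)$ entries, $t_i=\Theta(\gamma^{-2}\log(n_i/\zeta))$
\State Define $w_i(j)=\|A_{i,j}R_i\Omega_i\|^2$ and $p_i\propto w_i$ \Comment{Draw from $p_i$ by \textsc{Sample}$(R_i\Omega_i,\cdot)$}
\EndFor
\State Define $V=\bigotimes_iA_iR_i$ and $w=\bigotimes_iw_i$
\State $z_0\gets\big(\bigotimes_i(A_{i,J_i}R_i)^{-1}\big)\,b_{J_1\times\cdots\times J_q}$
\State $\mathcal M\gets$ the number $12$, repeated $1+\lceil\log_2\prod_i\Lambda_i\rceil$ times
\State Append to $\mathcal M$ the numbers $12\cdot2^k$ for $k=1,\dots,\lceil\log_2(40/\epsilon)\rceil$
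\For{$u=1\to\lceil8\ln(1/\zeta)\rceil$}
\State $z\gets z_0$
\For{each $m$ in $\mathcal M$, in order}
\State Draw $m$ independent lists $\sigma$ by \textsc{Mix}(root)
\State $z\gets z+\frac1m\sum_\sigma V_\sigma^\top\,\mathrm{diag}(w_\sigma)^{-1}(b_\sigma-V_\sigma z)$\label{line:step}
\EndFor
\State $z^{(u)}\gets z$
\EndFor
\State $\wh z\gets$ the $z^{(u)}$ that centers the smallest ball containing more than half of the candidates
\State \Return $\wh x=(\bigotimes_iR_i)\wh z$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Main result]\label{thm:main}
Let $T\ge1$ and $\delta\in(0,1/2)$. There is a data structure with the following worst-case costs.
\begin{itemize}
\item \textsc{Initialize} takes time $\wt O(\sum_i\nnz(A_i))$ and does not read $b$.
\item \textsc{Update}$(i,B)$ takes time $\wt O(\nnz(B))$. A change to $b$ requires no work.
\item \textsc{Query}$(\epsilon)$ takes time $\wt O(\sum_id_i^\omega+\Tk/\epsilon)$ and reads $O(\epsilon^{-1}d\log(T/\delta))+\wt O(d)$ entries of $b$.
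\end{itemize}
Against an adaptive adversary, with probability at least $1-\delta$, every answer satisfies
\[
\|A\wh x-b\|^2\le(1+\epsilon)\opt^2 .
\]
The same guarantee can be obtained against a strong adversary, with time $\wt O(d_i)$ per nonzero entry of $A_i$ or $B$, and additional time $\wt O(\sum_id_i^3/\epsilon)$ per query.
\end{theorem}

The maintained state does not depend on $\epsilon$. The resulting static bound is never larger than~\eqref{eq:ffg}, even with classical matrix multiplication in $\Tk$, because one operand in~\eqref{eq:ffg} has at least $d\max_id_i/\epsilon$ entries.

For fixed $q$, we can replace the $1/\epsilon$ square products by one rectangular product. Let $\Tk(\epsilon)$ be the worst-case time to multiply a vector by $\bigotimes_iM_i$ or its transpose, over all $M_i\in\R^{m_i\times d_i}$ with $m_i\ge d_i$ and $\prod_im_i\le d/\epsilon$.

\begin{theorem}[Fixed number of factors]\label{thm:fixedq}
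For fixed $q$, the query time against an adaptive adversary can be made $\wt O(\sum_id_i^\omega+\Tk(\epsilon))$, with the same state and the same accuracy guarantee. If $q\ge3$, the $d_i$ are equal, and $\epsilon\le1/d$, this is $\wt O(d^{1+o(1)}/\epsilon)$.
\end{theorem}

Both theorems are proved in Appendix~\ref{app:reg}. The following lower bounds are proved in Appendix~\ref{app:lower}. For general design matrices, the analogue of (a) is due to Chen and Price~\cite{cp19}.

\begin{proposition}[Lower bounds]\label{prop:lower}\leavevmode
\begin{itemize}
\item[(a)] For all $d_1,\dots,d_q$ and $\epsilon\le1/100$, a static algorithm with success probability $3/4$ must read $\Omega(d/\epsilon)$ labels in the worst case.
\item[(b)] Suppose a static algorithm, for any one value of $\epsilon$, solves instances with $n_j=d_j$ for all $j$ in time $t$. Let $h=\lfloor d_i/2\rfloor$. Then an $h\times h$ matrix can be multiplied exactly by an $h\times(d/d_i)$ matrix in time $t+O(d+d_i^2+q)$, with the same success probability.
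\item[(c)] Assume the OMv conjecture, and let $c<1/2$. Even for $q=2$ and $d=1$, and with polynomial time to preprocess $b$, no data structure has time $n^{o(1)}$ per entry update and time $n^{o(1)}\epsilon^{-c}$ per query.
\end{itemize}
\end{proposition}

Part (a) matches Theorem~\ref{thm:main} when $d_i=d^{o(1)}$, and it matches the last bound of Theorem~\ref{thm:fixedq}. It applies to queries of any data structure that does not preprocess $b$. Part (b) shows that for constant $\epsilon$ and $\max_id_i\le\sqrt d$, a polynomially faster query would give polynomially faster matrix multiplication. It applies to any data structure whose initialization is nearly linear in the size of the factors and $b$.

\subsection{Dynamic Tensor Spline Regression}

The same state also yields a spectral approximation of $A^\top A$, in factored form. In the next three statements, initialization and updates are as in Theorem~\ref{thm:main}, and all $T$ answers to an adaptive adversary are correct with probability at least $1-\delta$. The proofs are in Appendix~\ref{app:apps}.

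\begin{lemma}\label{lem:gram}
Given $\eta\in(0,1)$, a query can return positive semidefinite $\wh G_i\in\R^{d_i\times d_i}$ with $(1-\eta)A^\top A\preceq\bigotimes_i\wh G_i\preceq(1+\eta)A^\top A$, in time $\wt O(\eta^{-2}\sum_id_i^\omega)$.
\end{lemma}

\begin{corollary}\label{cor:spline}
Given $\lambda>0$ and $L^\top L$, a query can minimize $\|Ax-b\|^2+\lambda\|Lx\|^2$ to within a factor $1+\epsilon$, in time $\wt O((\sum_id_i^\omega+\Tk)/\epsilon)+O(d^\omega)$. For ridge regression, where $L=I$, the term $O(d^\omega)$ is replaced by one $d_i\times d_i$ eigendecomposition per factor.
\end{corollary}

\subsection{Dynamic Tensor Low Rank Approximation}

\begin{corollary}\label{cor:lra}
Given $k\le d$, a query can return a rank-$k$ orthogonal projection $\Pi$, in factored form, with $\|A-A\Pi\|_F^2\le(1+\epsilon)\min_{\mathrm{rank}(A')\le k}\|A-A'\|_F^2$. It takes time $\wt O(\epsilon^{-2}\sum_id_i^\omega+k)$, plus one $d_i\times d_i$ eigendecomposition per factor.
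\end{corollary}

\section{Conclusion \& Future Directions}\label{sec:conclusion}

Tensor product regression admits input-sparsity updates against an adaptive adversary, with queries that cost about $1/\epsilon$ tensor matrix-vector products. Several gaps remain. For wide factors and intermediate $\epsilon$, our upper and lower bounds do not match; when every $d_i\le\sqrt d$, they differ by a factor $\wt O(\max_id_i^{\omega-2})$ at most. For data structures that preprocess $b$, we prove only a conditional $\epsilon^{-1/2+o(1)}$ dependence on the accuracy. We do not know whether a strong adversary forces the extra factor $d_i$ in the update time. Finally, our analysis assumes exact arithmetic and does not bound the bit complexity.

\appendix
\section*{Appendix}

\paragraph{Roadmap.}
Appendix~\ref{app:background} states the standard facts that we use. Appendix~\ref{app:ds} proves the results of Section~\ref{sec:ds}. Appendix~\ref{app:reg} analyzes regression, Appendix~\ref{app:lower} proves the lower bounds, and Appendix~\ref{app:apps} treats splines and low rank approximation.

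\section{Background}\label{app:background}

\begin{fact}[Gaussian projections]\label{fact:jl}
Let $\eta\in(0,1)$. A convex combination of independent $\chi_t^2/t$ variables is $e^{\pm\eta}$ except with probability $2e^{-\Omega(\eta^2t)}$. In particular, if $\Phi$ has $t$ rows and independent $N(0,1/t)$ entries, and $X$ is fixed, then $\|\Phi X\|_F^2=e^{\pm\eta}\|X\|_F^2$ except with that probability.
\end{fact}

\begin{fact}[Matrix Chernoff bound~\cite{t12}]\label{fact:chernoff}
Let $\eta\in(0,1)$, and let $X_1,\dots,X_s$ be independent $k\times k$ matrices with $0\preceq X_a\preceq\rho I$ and $\E X_a=I$. Their average is $e^{\pm\eta}I$ except with probability $2ke^{-\Omega(\eta^2s/\rho)}$.
\end{fact}

We also use the fact that $0\preceq X\preceq X'$ and $0\preceq Y\preceq Y'$ imply $X\otimes Y\preceq X'\otimes Y'$.

\begin{lemma}[Volume sampling~\cite{ab13,p20}]\label{lem:volume}
Let $F\in\R^{s\times k}$ have rank $k$, and draw a $k$-subset $S\subseteq[s]$ with probability proportional to $\det(F_S)^2$. Then $\E\|FF_S^{-1}\|_F^2\le ks$, and $S$ can be drawn in time $O(s^\omega)$.
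\end{lemma}
\begin{proof}
By Cramer's rule, $\det(F_S)^2\|FF_S^{-1}\|_F^2=k\det(F_S)^2+\sum_{S'}\det(F_{S'})^2$, where $S'$ ranges over the $k(s-k)$ sets obtained from $S$ by one exchange. Summing over nonsingular $S$ bounds the expectation by $k+k(s-k)\le ks$.

The set $S$ is determinantal with kernel $K=F(F^\top F)^{-1}F^\top$, meaning that $\Pr[X\subseteq S]=\det K_{X,X}$ for all $X$~\cite{kt12}. Split the ground set into halves $I_1,I_2$, and draw $S\cap I_1$ recursively from the kernel $K_{11}$. Let $D$ be the diagonal indicator matrix of $I_1\setminus S$. For $X\subseteq I_2$, inclusion--exclusion shows that the joint probability of this outcome and of $X\subseteq S$ is
\[
(-1)^{|I_1\setminus S|}\det\begin{pmatrix}K_{11}-D&K_{1,X}\\K_{X,1}&K_{X,X}\end{pmatrix}.
\]
Divide by the value at $X=\emptyset$, which is nonzero for an outcome that occurs. This shows that $S\cap I_2$ is conditionally determinantal with kernel $K_{22}-K_{21}(K_{11}-D)^{-1}K_{12}$, so we draw it recursively too. A single element is drawn by a coin flip. The time satisfies $t(s)=2t(s/2)+O(s^\omega)$.
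\end{proof}

\section{Proofs for the Dynamic Sampling Data Structure (Section~\ref{sec:ds})}\label{app:ds}

\subsection{Proof of Theorem~\ref{thm:sampler}}

Pad $M$ with zero rows so that $N=2^h$ with $h\ge1$. The dyadic intervals $I\subseteq[N]$ form a binary tree. For a call with matrix $Y$, put $Z_I=\|M_IY\|_F^2$.

\paragraph{Part (b).}
Store the nonzero entries of every $M_I^\top M_I$. An entry update changes one row and one column in each of $h+1$ such matrices. In a call, form $YY^\top$. Each $Z_I=\mathrm{tr}(M_I^\top M_IYY^\top)$ can then be computed in time $\wt O(c^2)$. To draw an index, descend from the root, choosing each child with probability proportional to its $Z_I$. Since $Z$ is known, $\tau$ can be drawn directly.

\paragraph{Part (a): the state.}
Let $\zeta_1=\zeta/(3Q)$ and $t=\Theta(h^2\log(N/\zeta_1))$. Let $\Phi\in\R^{t\times N}$ have independent $N(0,1/t)$ entries, with each column $\phi_j$ generated at its first use. We store $M$ and the matrices
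\[
C_I=\sum_{j\in I}\phi_jM_j\in\R^{t\times c},
\]
keeping in a search tree only the columns that have been touched. An entry update changes one column in each of $h+1$ matrices, so it takes time $\wt O(1)$.

\paragraph{Answering a call.}
Draw a fresh $\Psi\in\R^{k\times t}$ with independent $N(0,1/t)$ entries, and compute $Y\Psi$. Each number $\mu_I=\|C_IY\Psi\|_F^2$ can now be computed in time $\wt O(c)$. Let $\mu=\mu_{[N]}$, and return $\bot$ if $\mu=0$.

A \emph{trial} descends from the root, choosing each child with probability proportional to its $\mu_I$. It reaches a leaf $j$ and records the probability $\pi_j$ of the path taken. It accepts $j$ with probability
\[
\|M_jY\|^2/(5\mu\pi_j).
\]
Each trial is also assigned an independent exponential duration of rate $5\mu$. We run $s'=\Theta(s+\log(1/\zeta_1))$ trials. We return the first $s$ accepted indices, and the total duration $\tau$ up to and including the $s$-th acceptance. If a step is undefined or there are too few acceptances, we return $\bot$. All the rows $M_jY$ are computed by one matrix product, so the time is $\wt O(\Tmat(s,c,k))$.

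\paragraph{The law of one answer.}
Call $\Phi$ \emph{accurate} for $(M,Y)$ if $\|C_IY\|_F^2=e^{\pm1/(4h)}Z_I$ for all $I$. For a fixed pair $(M,Y)$, this fails with probability at most $\zeta_1$, by Fact~\ref{fact:jl}.

Fix any accurate $\Phi$. Except with probability $\zeta_1$ over $\Psi$, we have $\mu_I=e^{\pm1/(2h)}Z_I$ for all $I$. Fix such a $\Psi$. Then $\mu=0$ exactly when $Z=0$, so suppose $Z>0$. A trial moves from $I$ to a child $I'$ with probability at least $e^{-1/h}Z_{I'}/Z_I$. Hence $\pi_j\ge e^{-1}\|M_jY\|^2/Z$, and the acceptance ratio is at most $e^{3/2}/5<1$. A trial therefore reaches and accepts $j$ with probability exactly $\|M_jY\|^2/(5\mu)$.

An infinite sequence of trials is a Poisson process of rate $5\mu$. Its accepted trials form a Poisson process of rate $Z$, with independent marks of law $\|M_jY\|^2/Z$. So the first $s$ of them give exactly the ideal answer. Each trial is accepted with probability $Z/(5\mu)\ge e^{-1/2}/5$. By a Chernoff bound, stopping after $s'$ trials changes the answer with probability at most $\zeta_1$. Thus, for every accurate $\Phi$, the answer is within total variation distance $2\zeta_1$ of the ideal one.

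\paragraph{Adaptive users.}
For each fixed $\Phi$, couple the real and ideal interactions call by call. While they agree, they have the same next pair $(M,Y)$. They therefore differ with probability at most
\[
2Q\zeta_1+\Pr[\text{the ideal interaction contains a pair for which $\Phi$ is not accurate}].
\]
The law of the ideal interaction does not depend on $\Phi$. Averaging over $\Phi$ and exchanging the order of integration bounds the second term by $Q\zeta_1$. The total is at most $\zeta$. \qed

\subsection{Proof of Theorem~\ref{thm:basis}}

Let $C$ be a large constant, and set
\[
\zeta_0=\Big(\frac{\gamma\zeta}{Nc}\Big)^{C},\qquad s_k=\lceil Ck\gamma^{-2}\log(2c/\zeta_0)\rceil,\qquad \Lambda=\sqrt{Nc}\,s_c/\zeta_0 .
\]
Suppose $V=MY$ has full column rank $k$, and put $H=kV^\top V/\|V\|_F^2$, which has trace $k$. A \emph{round} calls \textsc{Sample}$(Y,s_k)$, forms the matrix $F$ of sampled unit rows $V_j/\|V_j\|$, and sets $\wh H=(k/s_k)F^\top F$. A sampled unit row $f$ satisfies $\E[kf^\top f]=H$. The matrices $(H+I)^{-1/2}(kf^\top f+I)(H+I)^{-1/2}$ thus have mean $I$ and norm at most $k+1$. By Fact~\ref{fact:chernoff}, except with probability $\zeta_0$,
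\begin{equation}\label{eq:round}
\wh H+I=e^{\pm\gamma/8}(H+I).
\end{equation}

\paragraph{Refinement.}
After a round, replace $Y$ by $YK$, where $K^\top(\wh H+I)K=I$ is obtained by Cholesky factorization. Let $\mu_{\min},\mu_{\max}$ be the extreme eigenvalues of $H$, and let $\kappa=\kappa(V)$. By~\eqref{eq:round}, the eigenvalues of $K^\top HK$ lie between $e^{-\gamma/8}\frac{\mu_{\min}}{\mu_{\min}+1}$ and $e^{\gamma/8}\frac{\mu_{\max}}{\mu_{\max}+1}$. Since $\mu_{\max}\ge1$,
\[
\kappa(VK)\le e^{\gamma/4}\,\frac{\mu_{\max}+\kappa}{\mu_{\max}+1}\le e^{\gamma/4}\,\frac{1+\kappa}2 .
\]
As $\gamma\le1/30$, this gives $\kappa(VK)-1\le0.51(\kappa-1)+0.26\gamma$. Starting from $\kappa\le16\Lambda^4$, a fixed number $O(\log(\Lambda/\gamma))$ of rounds therefore reaches $\kappa\le1+\gamma\le e^\gamma$. The column space does not change.

\paragraph{Row selection.}
Suppose $\kappa(V)\le e^\gamma$, so that $H\succeq e^{-\gamma}I$. Run one round. By~\eqref{eq:round} we have $\wh H\succeq I/2$, and hence $F^\top F\succeq I$. Draw $S$ by Lemma~\ref{lem:volume}, and let $J$ list the corresponding rows of $V$. By Markov's inequality, except with probability $\zeta_0$,
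\[
\|F_S^{-1}\|^2\le\|FF_S^{-1}\|_F^2\le ks_k/\zeta_0 .
\]
The rows with $\|V_j\|^2<\zeta_0\|V\|_F^2/(Ns_k)$ have total sampling probability at most $\zeta_0/s_k$. So, except with probability $\zeta_0$, none of them is drawn. Since $V_J=\mathrm{diag}(\|V_j\|)_{j\in J}F_S$,
\[
\|VV_J^{-1}\|^2\le\|V\|_F^2\cdot\frac{ks_k}{\zeta_0}\cdot\frac{Ns_k}{\zeta_0\|V\|_F^2}\le\Lambda^2 .
\]

\paragraph{Recursion on the columns.}
We define \textsc{Basis}$(Y)$ for an arbitrary $Y\in\R^{c\times k}$. It returns $(R,J)$ such that the columns of $MR$ are a basis of the column space of $MY$, and $V=MR$ satisfies the two bounds of the theorem. If $MY=0$, the output is empty. The theorem is the case $Y=I_c$.

If $k=1$, one call tests whether $MY=0$. If it is not, then $\kappa(MY)=1$, and we take $R=Y$ and run row selection. If $k>1$, split $Y=[Y_1,Y_2]$ evenly and compute
\begin{align*}
(R_1,J_1)&=\textsc{Basis}(Y_1), & E_1&=R_1(M_{J_1}R_1)^{-1}, & Y_2'&=Y_2-E_1(M_{J_1}Y_2),\\
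(R_2,J_2)&=\textsc{Basis}(Y_2'), & E_2&=R_2(M_{J_2}R_2)^{-1}, & E&=[E_1,E_2].
\end{align*}
Empty blocks are omitted, and the output is empty if $E$ is. The matrices $ME$ and $MY$ have the same column space. Since $M_{J_1}Y_2'=0$, every vector in the column space of $MY_2'$ vanishes on $J_1$. The rows $J_1,J_2$ of $ME$ therefore form the matrix
\[
\begin{pmatrix}I&0\\X&I\end{pmatrix},\qquad\text{where }\|X\|\le\|ME_1\|\le\Lambda .
\]
Its inverse has norm at most $1+\Lambda\le2\Lambda$. Also $\|ME\|\le\|ME_1\|+\|ME_2\|\le2\Lambda$. So $ME$ has full column rank and $\kappa(ME)\le16\Lambda^4$. We apply refinement to $E$ to obtain $R$, and then row selection to obtain $J$.

\paragraph{Probability and time.}
The recursion has $2c-1$ nodes, each with $O(\log(\Lambda/\gamma))$ rounds. The failure probability is $O(c\zeta_0\log(\Lambda/\gamma))\le\zeta$ for large $C$. A node of width $k$ makes $\wt O(1)$ calls and matrix operations, each with one dimension at most $c$ and the other dimensions $\wt O(k)$. It costs $\wt O(ck^{\omega-1})$ with sampler (a), and $\wt O(c^2k)$ with sampler (b). The widths on each level of the recursion sum to at most $c$, which gives the stated times. \qed

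\subsection{Proof of Theorem~\ref{thm:mix}}

\paragraph{Variance.}
For a node $v$, let $P_v,p_v,\beta_v$ be the products over the leaves below it. Taking traces shows that $\beta_i\ge1$, so $\beta_v\le8/7$. For a list of length $r_v$, define $W$ as in the theorem, using $p_v$ and $r_v$. By induction, each position of \textsc{Mix}$(v)$ has law $p_v$, as does each position of each grid $g^t$. Hence $\E W=I$ for all these lists, and $\E[(W-I)P_v(W-I)]=\E[WP_vW]-P_v$. It remains to prove, for the output of \textsc{Mix}$(v)$, that
\begin{equation}\label{eq:inv}
\E[WP_vW]\preceq P_v+2I .
\end{equation}
Fix $y$, and let $\xi(j)=P_ve_jy_j/(r_vp_v(j))$, so that $P_vW_\sigma y=\sum_a\xi(\sigma_a)$. For $j$ of law $p_v$,
\begin{equation}\label{eq:single}
r_v\,\E\|\xi(j)\|^2=\sum_j\frac{(P_v)_{jj}\,y_j^2}{r_vp_v(j)}\le\frac87\|y\|^2 .
\end{equation}
Write $\mathrm{Var}(X)=\E\|X-\E X\|^2$. At a leaf the draws are independent, so~\eqref{eq:single} gives $\mathrm{Var}(P_vWy)\le\frac87\|y\|^2$, which proves~\eqref{eq:inv}.

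Let $v$ have children $v_1,v_2$. The matrix $W_{g^t}$ is the tensor product of two independent matrices that satisfy~\eqref{eq:inv}. Therefore
\[
\E[W_{g^t}P_vW_{g^t}]\preceq(P_{v_1}+2I)\otimes(P_{v_2}+2I)\preceq P_v+8I .
\]
Given the eight grids, the mean of $P_vW_\sigma y$ is $\frac18\sum_tP_vW_{g^t}y$. The grids are independent, so this conditional mean has variance at most $\|y\|^2$.

Given the grids, the positions of $\sigma$ are independent. The conditional variance is thus
\[
\sum_{a=1}^{r_v}\bigg(\frac18\sum_{t}\|\xi(g_a^t)\|^2-\Big\|\frac18\sum_t\xi(g^t_a)\Big\|^2\bigg).
\]
For each $a$, the indices $g^1_a,\dots,g^8_a$ are independent with law $p_v$. So this expression has expectation $\frac78r_v\mathrm{Var}(\xi(j))$, which is at most $\|y\|^2$ by~\eqref{eq:single}. The law of total variance gives $\mathrm{Var}(P_vW_\sigma y)\le2\|y\|^2$. This proves~\eqref{eq:inv}, and part (i) follows.

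\paragraph{Time.}
Each node is invoked at most $8^{\lceil\log_2q\rceil}\le8q^3$ times, and an invocation handles $O(r_v)$ tuples. This bounds the number of draws and the time to generate $\sigma$.

Let $V^v$ be the tensor product of the $V_i$ below $v$, and write $g^t=\sigma^t_1\times\sigma^t_2$. Let $D_t$ be the diagonal indicator matrix of the positions that chose $t$. Then
\[
V^v_\sigma=\sum_{t=1}^8D_t\,\big(V^{v_1}_{\sigma_1^t}\otimes I\big)\big(I\otimes V^{v_2}_{\sigma_2^t}\big).
\]
All matrices here are square. We use the identity recursively, letting each matrix act on its own modes of an $r_1\times\cdots\times r_q$ array. An invocation of an internal node costs $O(d)$ for masking and adding. An invocation of leaf $i$ multiplies the $r_i\times(r/r_i)$ unfolding of the array by $R_i$, and then by $r_i$ rows of $A_i$. This costs $O(\Tmat(d_i,d_i,d/d_i))$. There are fewer internal invocations than leaf invocations, and $\Tmat(d_i,d_i,d/d_i)\ge d$, so the total is $O(q^3\Tk)$. Transposing the identity handles $V_\sigma^\top$. \qed

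\section{Proofs for Dynamic Tensor Product Regression}\label{app:reg}

\subsection{Proof of Theorem~\ref{thm:main}}

We first analyze one query on a fixed input, with ideal samplers. Except with probability $2q\zeta$, Theorem~\ref{thm:basis} holds for every $V_i=A_iR_i$, and Fact~\ref{fact:jl} gives $w_i(j)=e^{\pm\gamma}\|V_{i,j}\|^2$ for all $i$ and $j$. Condition on these events. If some $r_i=0$, then $A=0$ and the answer $0$ is optimal. So assume that all $r_i\ge1$.

The matrices $V$ and $A$ have the same column space. If $z^*$ minimizes $\|Vz-b\|$, then
\begin{equation}\label{eq:pyth}
\|A\wh x-b\|^2=\opt^2+\|V(\wh z-z^*)\|^2 .
\end{equation}
The query never uses a zero row of a factor. For the analysis we delete these rows and their labels, which leaves $z^*$ unchanged. Now every $p_i(j)$ is positive, and the residual $\rho=b-Vz^*$ satisfies $P\rho=0$ and $\|\rho\|\le\opt$.

\paragraph{The sampling weights.}
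Let $\lambda_i$ be the least eigenvalue of $V_i^\top V_i$, and let $Z_i=\sum_jw_i(j)$. Then $e^{-\gamma}\lambda_ir_i\le Z_i\le e^{2\gamma}\lambda_ir_i$, and so
\[
(P_i)_{jj}\le\|V_{i,j}\|^2/\lambda_i\le e^{\gamma}Z_ip_i(j)/\lambda_i\le e^{3\gamma}r_ip_i(j).
\]
Since $e^{3\gamma q}=e^{1/10}<8/7$, Theorem~\ref{thm:mix} applies. The eigenvalues of $(r_i/Z_i)V_i^\top V_i$ are $e^{\pm2\gamma}$. Put $\alpha=\prod_ir_i/Z_i$ and $H=\alpha VV^\top$. As $2\gamma q=1/15$,
\begin{equation}\label{eq:H}
0.9P\preceq H\preceq1.1P .
\end{equation}

\paragraph{One step.}
Let $W$ be the average of the $m$ matrices $W_\sigma$ of a step. By Theorem~\ref{thm:mix},
\begin{equation}\label{eq:W}
\E W=I,\qquad \E\|P(W-I)y\|^2\le\frac2m\|y\|^2\quad\text{for all }y .
\end{equation}
Since $1/w(j)=\alpha/(rp(j))$, line~\ref{line:step} performs the update $z\gets z+\alpha V^\top W(b-Vz)$. The algorithm does not need to know $\alpha$. Because $H\rho=0$, the error $\Delta=V(z-z^*)$ becomes
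\[
\Delta'=(I-H)\Delta+HP(W-I)(\rho-\Delta).
\]
Given $\Delta$, the second term has mean zero. Also $P\Delta=\Delta$ and $\rho\perp\Delta$. By~\eqref{eq:H} and~\eqref{eq:W}, for $m\ge12$,
\begin{equation}\label{eq:step}
\E\big[\|\Delta'\|^2\mid\Delta\big]\le0.01\|\Delta\|^2+\frac{2.42}m\big(\opt^2+\|\Delta\|^2\big)\le\frac14\|\Delta\|^2+\frac3m\opt^2 .
\end{equation}

\paragraph{Convergence.}
Let $J=J_1\times\cdots\times J_q$ and $\Gamma=\prod_i\Lambda_i$. Since $z_0=V_J^{-1}b_J$, the initial error is $VV_J^{-1}\rho_J$. The rows in $J$ are distinct, so its norm is at most $\Gamma\cdot\opt$. By~\eqref{eq:step}, after the $1+\lceil\log_2\Gamma\rceil$ steps with $m=12$,
\[
\E\|\Delta\|^2\le\Big(\frac14+\frac13\Big)\opt^2\le\opt^2 .
\]
After the step with $m=12\cdot2^k$ we have $\E\|\Delta\|^2\le2^{-k}\opt^2$. This follows by induction, since $\frac14\cdot2^{1-k}+\frac14\cdot2^{-k}\le2^{-k}$. At the end, $\E\|\Delta\|^2\le\epsilon\opt^2/40$.

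By Markov's inequality, each candidate $z^{(u)}$ lies within distance
\[
\varrho=\sqrt{\epsilon/10}\cdot\opt/\sigma_{\min}(V)
\]
of $z^*$ with probability at least $3/4$. If $\opt=0$, this holds almost surely. By Hoeffding's inequality, except with probability $\zeta$, more than half of the candidates are this close. The ball of radius $2\varrho$ around any one of them contains them all. So the ball selected around $\wh z$ has radius at most $2\varrho$, and it contains one of them. Hence $\|\wh z-z^*\|\le3\varrho$, and
\[
\|V(\wh z-z^*)\|^2\le0.9\,\kappa(V)\,\epsilon\opt^2\le\epsilon\opt^2,
\]
because $\kappa(V)\le e^{1/30}$. By~\eqref{eq:pyth}, the query is correct except with probability $(2q+1)\zeta\le3q\zeta$.

\paragraph{Adaptivity.}
With ideal samplers, a query uses only the current input and fresh randomness. The bound $3q\zeta$ therefore holds conditionally on the entire past, and all answers are correct except with probability $3qT\zeta$. With sampler (b), this proves the guarantee against a strong adversary.

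Now use sampler (a). The number of draws from $p_i$ in a query is known in advance, so one call can supply them all. Sampler $i$ then receives at most $Q_i=T\cdot\wt O(d_i)$ calls, a bound that does not depend on $\epsilon$. We create it with parameters $Q_i$ and $\zeta$. Replace the samplers by ideal ones one at a time, treating the adversary, the query algorithm and the other samplers as the user in Theorem~\ref{thm:sampler}. This changes the failure probability by at most $q\zeta$. The total is at most $4qT\zeta<\delta$.

\paragraph{Running time.}
The costs of \textsc{Initialize} and \textsc{Update} follow from Theorem~\ref{thm:sampler}. In a query, \textsc{Basis} and the inversions cost $\wt O(\sum_id_i^\omega)$, and computing $z_0$ and $\wh x$ costs $\wt O(\Tk)$. The number of lists is
\[
O\big((\log\Gamma+1/\epsilon)\log(1/\zeta)\big)=\wt O(1/\epsilon).
\]
Each list reads at most $d$ labels and costs $\wt O(\Tk)$, by Theorem~\ref{thm:mix}. The lists need $\wt O(d_i/\epsilon)$ draws from $p_i$. Since $R_i\Omega_i$ has $\wt O(1)$ columns, making these draws and computing their rows and weights costs $\wt O(d_i^2/\epsilon)\le\wt O(\Tk/\epsilon)$. Selecting $\wh z$ costs $\wt O(d)$. With sampler (b), \textsc{Basis} and the draws cost $\wt O(d_i^3/\epsilon)$ for factor $i$.

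As written, the number of labels is $O(\epsilon^{-1}d\log(qT/\delta))+\wt O(d)$. To remove $q$ from the logarithm, use only $\lceil8\ln(5T/\delta)\rceil$ candidates. The selection then fails with probability at most $\delta/(5T)=q\zeta$, so the bound $3q\zeta$ per query still holds. \qed

\subsection{Proof of Theorem~\ref{thm:fixedq}}

The analysis above uses only property~\eqref{eq:W} of $W$. We construct a different $W$ with this property, independently for each step.

For each $i$, consider an infinite sequence of independent draws $j_1,j_2,\dots$ from $p_i$. Let $W_i^\ell$ be the average of $e_{j_a}e_{j_a}^\top/p_i(j_a)$ over the first $r_i2^\ell$ draws. Put $D_i^0=W_i^0$, and $D_i^\ell=W_i^\ell-W_i^{\ell-1}$ for $\ell\ge1$. For an integer $h\ge0$, define
\[
W=\sum_{\ell_1+\cdots+\ell_q\le h}\ \bigotimes_{i=1}^qD_i^{\ell_i}.
\]
This uses only the first $r_i2^h$ draws. Since $\E D_i^0=I$ and $\E D_i^\ell=0$ for $\ell\ge1$, we have $\E W=I$.

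By~\eqref{eq:single}, $\E\|P_i(W_i^\ell-I)y\|^2\le\frac872^{-\ell}\|y\|^2$. The triangle inequality in $L^2$ then gives $\E[D_i^\ell P_iD_i^\ell]\preceq7\cdot2^{-\ell}I$ for all $\ell\ge0$, as $\frac87(1+\sqrt2)^2<7$. By independence of the factors,
\[
\E\Big\|P\Big(\bigotimes_iD_i^{\ell_i}\Big)y\Big\|^2\le7^q\,2^{-(\ell_1+\cdots+\ell_q)}\|y\|^2 .
\]
The sum of $\bigotimes_iD_i^{\ell_i}$ over $\{0,\dots,K\}^q$ is $\bigotimes_iW_i^K$, which tends to $I$ in $L^2$ as $K\to\infty$. Therefore
\[
\big(\E\|P(W-I)y\|^2\big)^{1/2}\le7^{q/2}\sum_{a>h}(a+1)^{q-1}2^{-a/2}\|y\| .
\]
For fixed $q$, this gives~\eqref{eq:W} with $2^h=\wt O(m)=\wt O(1/\epsilon)$.

There are $\wt O(1)$ terms in $W$. Each is supported on a grid with sides $r_i2^{\ell_i}$. After multiplication by $\alpha$, its weights on that grid are the known numbers $\prod_i(\pm2^{-\ell_i}/w_i(j_i))$. By halving sides with $\ell_i\ge1$, cut the grid into $\wt O(1)$ grids with $\prod_i2^{\ell_i}\le1/\epsilon$. On each of them, after padding with zeros, we can apply the rows of $A$ and their transpose in time $\Tk(\epsilon)$. The same bound covers $\bigotimes_iR_i$. The draws cost $\wt O(d_i^2/\epsilon)$, which is $\wt O(\Tk(\epsilon))$ because $M_i$ may have $\lfloor d_i/\epsilon\rfloor$ rows. There are $\wt O(1)$ steps, so the first claim follows.

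Now let $q\ge3$, $d_i=k$ and $\epsilon\le1/d$. By padding, assume $d/\epsilon\le\prod_im_i\le2d/\epsilon$. Then $\prod_im_i\ge k^{2q}$, so the largest side, say $m_q$, is at least $k^2$. Also $m':=\prod_{i<q}m_i\ge k^2$. Applying the first $q-1$ factors by classical multiplication costs $O(k^2m')=O(d/\epsilon)$. The last factor costs $\Tmat(m_q,k,m')$. By~\cite[Corollary~1.2]{u26}, $\Tmat(k^2,k,k^2)=k^{4+o(1)}$, so cutting into blocks gives time $k^{o(1)}m_qm'$. For the transpose we reverse the order, and use the symmetry of rectangular exponents in the three dimensions. Finally, $\sum_id_i^\omega=O(k^3)=O(d)$ for $\omega\le3$. \qed

\section{Proof of Proposition~\ref{prop:lower}}\label{app:lower}

Let $x^*$ be an optimal solution. A correct answer satisfies $\|A(\wh x-x^*)\|^2\le3\epsilon\opt^2$.

\paragraph{Part (a).}
Let $N=\lfloor1/(100\epsilon)\rfloor$. Take $A_1=I_{d_1}\otimes\mathbf 1_N$, where $\mathbf 1_N$ is the all-ones column, and $A_i=I_{d_i}$ for $i>1$. Let $b$ consist of independent uniform signs. The labels form $d$ groups of size $N$, and $Nx^*_g$ is the sum $s_g$ of group $g$. Since $\opt^2\le dN$, success implies
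\[
X:=\sum_g(N\wh x_g-s_g)^2\le3\epsilon dN^2\le0.03\,dN .
\]
Suppose the algorithm reads at most $dN/2$ labels, and condition on its randomness and on what it read. The unread labels remain independent uniform signs. So $X$ is a sum of independent terms $X_g=(\mu_g+S_g)^2$, where $\mu_g$ is fixed and $S_g$ is a sum of $u_g$ signs, with $\sum_gu_g\ge dN/2$. We have $\E X_g=\mu_g^2+u_g$ and $\E X_g^2\le\mu_g^4+6\mu_g^2u_g+3u_g^2\le3(\E X_g)^2$. Hence $\E X\ge dN/2$ and $\E X^2\le3(\E X)^2$. The Paley--Zygmund inequality gives $\Pr[X\ge0.05\,dN]\ge0.9^2/3>1/4$.

\paragraph{Part (b).}
To multiply $X$ by $Y$, let every factor other than $A_i$ be an identity. Take $A_i=\left(\begin{smallmatrix}I&-X\\0&I\end{smallmatrix}\right)$, and let $b$ have mode-$i$ unfolding $\left(\begin{smallmatrix}0\\Y\end{smallmatrix}\right)$. If $d_i$ is odd, append a diagonal $1$ to $A_i$ and a zero row to the unfolding. The matrix $A$ is invertible, so $\opt=0$. The only correct answer has unfolding $\left(\begin{smallmatrix}XY\\Y\end{smallmatrix}\right)$.

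\paragraph{Part (c).}
The OMv conjecture implies the following~\cite{hkns15}. After polynomial preprocessing of $M\in\{0,1\}^{N\times N}$, one cannot decide whether $u^\top Mv>0$ for $N$ online pairs $u,v\in\{0,1\}^N$ in total time $N^{3-\Omega(1)}$, with error probability at most $1/3$.

Let $b$ list the entries of $M$. For nonzero $u$ and $v$, set $A_1=u$ and $A_2=v$ by at most $2N$ entry updates. Then $\|A\|^2x^*=u^\top Mv$, so
\[
\big(\|A\|^2\wh x-u^\top Mv\big)^2\le\|A\|^2\cdot3\epsilon\opt^2\le3\epsilon N^4 .
\]
With $\epsilon=1/(16N^4)$, rounding recovers $u^\top Mv$. The total time would be $N^{2+o(1)}+N^{1+4c+o(1)}$, which is a contradiction. \qed

\section{Proofs for Spline Regression and Low Rank Approximation}\label{app:apps}

We analyze one query with ideal samplers. Lemma~\ref{lem:gram} adds one call per sampler and $q\zeta$ to the failure probability of a query. The adaptivity argument of Appendix~\ref{app:reg} then gives total failure probability at most $5qT\zeta=\delta$.

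\begin{proof}[Proof of Lemma~\ref{lem:gram}]
Run \textsc{Basis} on each factor. If $r_i=0$, set $\wh G_i=0$. Otherwise call \textsc{Sample}$(R_i,s)$ with $s=\Theta(q^2\eta^{-2}d_i\log(d_i/\zeta))$, and set
\[
\wh G_i=\frac1\tau\sum_{a=1}^s\frac{A_{i,j_a}^\top A_{i,j_a}}{\|V_{i,j_a}\|^2}.
\]
Write $A_i=UC$, where $U$ has $r_i$ orthonormal columns, and let $Z=\|V_i\|_F^2$. For a sampled index $j$, the matrix $ZU_j^\top U_j/\|V_{i,j}\|^2$ has mean $I$ and norm at most $Z/\lambda_i\le e^\gamma r_i$. By Fact~\ref{fact:chernoff}, the average of these matrices is $e^{\pm\eta/(4q)}I$. The variable $\tau Z/s$ has the law of $\chi^2_{2s}/(2s)$, so it is $e^{\pm\eta/(4q)}$ by Fact~\ref{fact:jl}. Except with probability $\zeta$, both hold, and then $\wh G_i=e^{\pm\eta/(2q)}A_i^\top A_i$. Taking tensor products gives a factor $e^{\pm\eta/2}$, which lies in $[1-\eta,1+\eta]$. The call and the sum each cost $\wt O(\eta^{-2}d_i^\omega)$.
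\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spline}]
Let $G=A^\top A$ and $S=\lambda L^\top L$, and write $\|x\|_G^2=x^\top Gx$. Let $x^*$ minimize $\|Ax-b\|$, and let $x_\lambda$ minimize the spline objective, with value $f^*$. Then
\[
f^*\ge\|Ax_\lambda-b\|^2=\opt^2+\|x^*-x_\lambda\|_G^2 .
\]
Put $\eta=\sqrt\epsilon/4$. Compute $\wh x=\textsc{Query}(\eta^2)$, so that $\|\wh x-x^*\|_G\le\eta\sqrt{f^*}$. Compute $\wh G=\bigotimes_i\wh G_i$ by Lemma~\ref{lem:gram}. Return a solution $\wt x$ of $(\wh G+S)\wt x=\wh G\wh x$, which is consistent because both matrices are positive semidefinite.

Since $(G+S)x_\lambda=Gx^*$, the error $y=\wt x-x_\lambda$ satisfies
\[
(\wh G+S)y=\wh G(\wh x-x^*)+(\wh G-G)(x^*-x_\lambda).
\]
Take the inner product with $y$, and use $|u^\top(\wh G-G)v|\le\eta\|u\|_G\|v\|_G$. This gives
\[
(1-\eta)\|y\|_{G+S}^2\le\|y\|_G\,\big((1+\eta)\eta+\eta\big)\sqrt{f^*}.
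\]
As $\eta\le1/4$, we get $\|y\|_{G+S}\le3\eta\sqrt{f^*}$. The objective at $\wt x$ equals $f^*+\|y\|_{G+S}^2\le(1+\epsilon)f^*$.

Forming and solving the system takes time $O(d^\omega)$. If $L=I$, diagonalize each $\wh G_i$ to write $\wh G=UDU^\top$, where $U$ is a tensor product of orthogonal matrices. Then $\wt x=UD(D+\lambda I)^{-1}U^\top\wh x$ can be computed in time $O(\Tk)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lra}]
Apply Lemma~\ref{lem:gram} with $\eta=\epsilon/3$. For every orthogonal projection $\Pi$, the number $\mathrm{tr}(\wh G(I-\Pi))$ is within a factor $1\pm\eta$ of $\|A-A\Pi\|_F^2$. Among projections of rank $k$, it is minimized by the projection onto the top $k$ eigenvectors of $\wh G$. That projection is therefore optimal for $A$ up to a factor $(1+\eta)/(1-\eta)\le1+\epsilon$.

The matrix $\wh G$ has an eigenbasis of tensor products of eigenvectors of the $\wh G_i$. Sort the spectrum of each $\wh G_i$ in decreasing order. The product of eigenvalues is then nonincreasing in each index, so a best-first search finds the top $k$ index tuples with $O(qk)$ heap operations. We return these tuples and the eigenvectors of the $\wh G_i$.
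\end{proof}

\end{document}
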